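\documentclass[english]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A Splitting Principle for Power Operations\\ in Semiadditive Height 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
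Myers proved that the bounded weight power operations over a commutative algebra $R$ of semiadditive height $1$ form a free $\delta$-ring, provided that the cyclotomic extension $R[\omega_p^{(1)}]$ is Galois. We give a short proof of this theorem.

The main step is to evaluate operations on the sum of the variables in the monoid algebra $R[\NN^n]$ and to apply Newton's identities. This one computation identifies a basis in weight $p$, proves the product formula for the operation $\theta$, and shows that the iterates of $\theta$ are algebraically independent. The last statement holds in every positive height.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}

Natural operations on degree $0$ classes of commutative $R$-algebras are the same as homotopy classes of the free commutative $R$-algebra
\[
R\{t\}=\bigoplus_{n\ge0}R\{t\}_n,\qquad R\{t\}_n=R[B\Sigma_n].
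\]
We call $n$ the \emph{weight}. In chromatic height $1$, these operations are generated by a single operation $\theta$ of weight $p$. This goes back to McClure (\cite[Chapter IX]{hoo}), with later treatments in \cite{bousfield,hopkins,BF}. Those accounts concern topological $K$-theory and the $K(1)$-local sphere. Myers (\cite{myers}) recently showed that the result depends only on higher semiadditivity and a Galois condition. Our goal is a simpler proof of his theorem.

\subsubsection{Higher Semiadditivity}

Let $\cC$ be a presentably symmetric monoidal stable $\infty$-category that is \emph{$1$-semiadditive}, so that the norm identifies orbits and fixed points for every finite group (\cite{HL,teleambi}). The $K(h)$-local and $T(h)$-local categories are examples. In $\cC$ one can integrate families of maps indexed by finite groupoids. If $R\in\CAlg(\cC)$ is $p$-complete, the formula
\begin{equation}\label{eq:theta}
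\theta(x):=\frac{1}{p|BC_p|-1}\Big(\int_{BC_p}x^p-|BC_p|\,x^p\Big)
\end{equation}
then defines a natural operation on $\pi_0$ of commutative $R$-algebras (\cite{gwitt}, \cite[Section 4.2]{myers}). It always satisfies
\begin{equation}\label{eq:add}
\theta(1)=0,\qquad \theta(x+y)=\theta(x)+\theta(y)+\frac{x^p+y^p-(x+y)^p}{p}.
\end{equation}
An operation with these properties is a \emph{$\delta$-ring} structure if moreover
\begin{equation}\label{eq:mult}
\theta(xy)=\theta(x)y^p+x^p\theta(y)+p\,\theta(x)\theta(y).
\end{equation}

\subsubsection{Power Operations in Height 1}

We reprove the following two theorems. The second is the main result of \cite{myers}, and the first is needed to read it as a statement about $\delta$-rings. The results of \cite{myers} on algebraic $K$-theory are a separate matter and are not treated here.

\begin{thmx}[{\cite[Theorem A]{myers}; Theorem \ref{thm:mult}}]\label{thmA}
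Let $R\in\CAlg(\cC)$ be of semiadditive height $1$, with $R\to R[\omega_p^{(1)}]$ Galois. For every commutative $R$-algebra $A$, the pair $(\pi_0A,\theta)$ is a $\delta$-ring.
\end{thmx}

Write $R\{T\}=\bigoplus_nR\{T\}_n$ for the free commutative $R$-algebra on a finite set $T$.

\begin{thmx}[{\cite[Theorem B]{myers}; Theorem \ref{thm:main}}]\label{thmB}
Let $R$ be as in Theorem \ref{thmA} and let $T$ be a finite set. The $R$-module $R\{T\}_n$ is free on the monomials of weight $n$ in the classes $\theta^r(t)$, where $t\in T$, $r\ge0$, and $\theta^r(t)$ has weight $p^r$. In particular,
\[
\bigoplus_{n\ge0}\pi_*R\{T\}_n=(\pi_*R)[\,t,\theta(t),\theta^2(t),\ldots\mid t\in T\,].
\]
\end{thmx}

\begin{rem}
The left side is the ring of \emph{bounded weight} operations, and this is the precise form of the theorem given in \cite[Section 4.3]{myers}. The ring $\pi_*R\{T\}$ may be larger, because $\pi_*$ need not preserve infinite sums. In that section of \cite{myers} the hypothesis on $R$ is phrased as virtual orientability. We cover that formulation in Proposition \ref{prop:virtual}.
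\end{rem}

\subsubsection{The Splitting Principle}

Operations in $K$-theory are detected on sums of line bundles. A general $\cC$ has no line bundles, but the variables of the monoid algebra $R[\NN^n]$ can play their role. Since $\NN^n$ is discrete, $\theta$ vanishes on monomials, and \eqref{eq:add} then determines it on all polynomials with integer coefficients. For example, when $p=2$, the substitution $t\mapsto x_1+x_2$ gives
\[
t^2\longmapsto x_1^2+2x_1x_2+x_2^2,\qquad \theta(t)\longmapsto -x_1x_2 .
\]
The coefficients of $x_1^2$ and $x_1x_2$ show that $t^2$ and $\theta(t)$ span a free summand of $R[B\Sigma_2]$. Newton's identities extend this observation to all primes and weights.

\begin{thmx}[Theorem \ref{thm:split}]\label{thmC}
Let $R\in\CAlg(\cC)$ be $p$-complete. The monomials of weight $n$ in $t,\theta(t),\theta^2(t),\ldots$ are a basis of a free summand of $R\{t\}_n$. The substitution $t\mapsto x_1+\dots+x_n$ embeds this summand as a retract of $R[\NN^n]$.
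\end{thmx}

No Galois condition or upper bound on the height is needed here. Thus Theorem \ref{thmC} applies to all $T(h)$-local commutative algebras with $h\ge1$. It also applies to Yuan's height $1$ sphere, for which the Galois condition fails (\cite{yuan}).

Theorems \ref{thmA} and \ref{thmB} follow in three steps.
\begin{itemize}
\item The Galois condition makes $R\{t\}_p$ a retract of $R^{\oplus2}$. So the summand of Theorem \ref{thmC} is all of $R\{t\}_p$.
\item Identities of weight $p$ in each variable can therefore be tested on integer polynomials. This gives \eqref{eq:mult}.
\item The classical transfer argument then shows that the summand is everything in each weight.
\end{itemize}

\subsubsection{Comparison with Earlier Proofs}

To our knowledge, \cite{myers} contains the only earlier proof in this generality. That proof converts the Galois condition into invertibility of the higher Fourier transform of \cite{fourier}, and combines this with a fusion theorem to compute $R^{B\Sigma_p}$. It obtains \eqref{eq:mult} by rewriting $\theta$ through a Burnside ring identity and calculating with restrictions and transfers. For Theorem \ref{thmB}, it constructs a universal virtually orientable category, in which homotopy groups detect isomorphisms. Injectivity is then proved by an induction that rests on classifying the primitive elements of a free $\delta$-ring.

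None of these steps occurs below. We keep only the transfer argument for surjectivity. The inputs from higher semiadditivity are formula \eqref{eq:add} and the splitting that defines $R[\omega_p^{(1)}]$, and we use only one of the two Galois axioms.

\subsection{Conventions}
\begin{itemize}
\item We fix a prime $p$, a category $\cC$ as above, and a $p$-complete $R\in\CAlg(\cC)$. Here \emph{$p$-complete} means that $\Map(Z,R)$ is contractible whenever $p$ acts invertibly on $Z\in\cC$. We say that $R$ has \emph{semiadditive height $1$} if in addition $|BC_p|$ is a unit of $\pi_0R$ (\cite{ambiheight}).
\item For $X\in\cC$, we write $\pi_*X$ for the homotopy groups of the spectrum of maps $\one\to X$.
\item Modules and algebras are taken in $\cC$, and tensor products of $R$-modules are over $R$.
\item A map is \emph{split injective} (\emph{split surjective}) if it has a left (right) inverse up to homotopy.
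\item For a free abelian group $L$, we write $R\otimes L$ for the free $R$-module on a basis of $L$. Homotopy classes of $R$-linear maps $R\otimes L\to X$ form the group $\Hom(L,\pi_0X)$, so $L\mapsto R\otimes L$ is a functor to the homotopy category.
\end{itemize}

\subsection{Acknowledgements}

Theorems \ref{thmA} and \ref{thmB} are due to Myers. The transfer from $\Sigma_p\wr\Sigma_k$ in Theorem \ref{thm:main} is the one he uses, following \cite{hoo}. Basing the theory on the rank of $R[B\Sigma_p]$ is the approach of \cite{hopkins}. Testing operations on sums of line elements is the splitting principle of $K$-theory and $\lambda$-rings, which Atiyah applied to power operations in \cite{atiyah}. The realization of the free $\delta$-ring by symmetric functions (Lemma \ref{lem:newton}) is classical; see \cite{borger}. The vanishing of $\theta$ on elements of a discrete monoid is well known $K(1)$-locally; see \cite{lotenberg} for more general computations over Morava $E$-theory. The contribution of this paper is to combine these ideas into Theorem \ref{thmC} and to derive Theorems \ref{thmA} and \ref{thmB} from it.

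\section{Higher Semiadditivity}

This section collects standard facts about transfers, the cyclotomic extension, and the operation~$\theta$.

\subsection{Units and Transfers}

Every element $u\in1+p\,\pi_0R$ is a unit. Indeed, $u^2$ acts by zero on the cofiber $R/u$, so $p$ acts invertibly on it. This cofiber is also $p$-complete, so it vanishes. In particular, the denominator in \eqref{eq:theta} and all integers prime to $p$ are units of $\pi_0R$.

\begin{lemma}\label{lem:transfer}
Let a finite group $G$ act on an $R$-module $X$, and let $H\subset G$ have index prime to $p$. Then $X_{hH}\to X_{hG}$ is split surjective.
\end{lemma}
\begin{proof}
The diagonal and fold maps $X\to\bigoplus_{G/H}X\to X$ are $G$-equivariant. Their composite is an isomorphism, since its underlying map is multiplication by $[G:H]$. On $G$-orbits, the fold map becomes $X_{hH}\to X_{hG}$.
\end{proof}

\subsection{The Cyclotomic Extension}

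Let $\FF_p^\times$ act on $C_p$ by automorphisms. When $R$ has height $1$, the augmentation of $R[BC_p]$ is the first projection of an $\FF_p^\times$-equivariant decomposition
\[
R[BC_p]\simeq R\times R[\omega_p^{(1)}],
\]
and this decomposition defines the cyclotomic extension (\cite[Section 4]{cyclo}). The first of the two axioms for the extension to be Galois says that $R\to R[\omega_p^{(1)}]^{h\FF_p^\times}$ is an isomorphism.

Since $p-1$ is invertible, $\FF_p^\times$-orbits agree with fixed points, and $R_{h\FF_p^\times}\simeq R$. So the hypotheses of Theorem \ref{thmA} give an isomorphism of $R$-modules
\begin{equation}\label{eq:rank}
R[B(C_p\rtimes\FF_p^\times)]\simeq R[BC_p]_{h\FF_p^\times}\simeq R^{\oplus2}.
\end{equation}
Apart from $p$-completeness, this is our only use of those hypotheses.

\subsection{The Operation $\theta$}\label{sec:theta}

A family $f\colon BC_p\to\Map(\one,X)$ has an integral $\int_{BC_p}f\in\pi_0X$, which is natural in $X\in\cC$. The constant family with value $x$ has integral $|BC_p|\,x$ (\cite[Section 2]{teleambi}).

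For a commutative $R$-algebra $A$, the space $\Map(\one,A)$ is an $\mathbb E_\infty$-monoid under multiplication. In any $\mathbb E_\infty$-monoid, cyclic permutation of the factors makes the $p$th power of a point $x$ into a family indexed by $BC_p$, naturally in the monoid. This is the family integrated in \eqref{eq:theta}. By \cite[Section 4.2]{teleambi},
\[
\int_{BC_p}(x+y)^p=\int_{BC_p}x^p+\int_{BC_p}y^p+\frac{(x+y)^p-x^p-y^p}{p}.
\]
The reason is that $C_p$ acts freely on the nonconstant words of length $p$ in $x$ and $y$, and each free orbit contributes one monomial. Substituting into \eqref{eq:theta} gives the sum formula in \eqref{eq:add}. Also $\theta(1)=0$, because the family $1^p$ is constant.

We will keep track of weights. With $\Sym^nX:=(X^{\otimes n})_{h\Sigma_n}$, we have $R\{T\}_n=\Sym^n(R^{\oplus T})$. The isomorphism $R\{T\}\simeq\bigotimes_{t\in T}R\{t\}$ refines the weight to a grading by $\NN^T$. If $z\in\pi_0R\{T\}$ is homogeneous of weight $m\in\NN^T$, then the family $z^p$ factors through the summand of weight $pm$. Hence $\theta(z)$ is homogeneous of weight $pm$.

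\section{Power Operations in Semiadditive Height 1}

We begin with a lemma on symmetric polynomials (Section \ref{sec:delta}) and turn it into the splitting principle (Section \ref{sec:split}). We then deduce the product formula (Section \ref{sec:mult}) and the classification of power operations (Section \ref{sec:main}).

\subsection{$\delta$-rings and Symmetric Polynomials}\label{sec:delta}

\begin{defn}
For a finite set $T$, let $D(T)$ be the polynomial ring over $\ZZ$ on symbols $\delta^r(t)$, for $t\in T$ and $r\ge0$. Give $\delta^r(t)$ weight $p^r$, and let $D(T)_n$ be the part of weight $n$, a free abelian group of finite rank. For $T=\{t\}$ we write $D$ and $D_n$.
\end{defn}

The ring $D(T)$ underlies the free $\delta$-ring on $T$ (\cite[Lemma 2.11]{BS}). We make $\ZZ[x_1,\dots,x_n]$ a $\delta$-ring by setting $\delta(f)=(\psi(f)-f^p)/p$, where $\psi$ is the ring endomorphism with $\psi(x_i)=x_i^p$.

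\begin{lemma}\label{lem:newton}
Let $s=x_1+\dots+x_n$. The ring homomorphism $\delta^r(t)\mapsto\delta^r(s)$ restricts to a split injection of abelian groups
\[
\chi_n\colon D_n\too\ZZ[x_1,\dots,x_n].
\]
\end{lemma}
\begin{proof}
Let $\Lambda=\ZZ[e_1,\dots,e_n]$ be the ring of symmetric polynomials, and let $I=(e_1,\dots,e_n)$. The orbit sums of monomials are a basis of $\Lambda$, so $\Lambda$ is an additive summand of $\ZZ[x_1,\dots,x_n]$.

Both $\psi$ and $\delta$ preserve $I$, and $\psi$ preserves $I^2$. For $f\in I$ we have $p\,\delta(f)\equiv\psi(f)$ modulo $I^2$. Iterating this and applying Newton's identity, we find that for $p^r\le n$,
\[
p^r\delta^r(s)\equiv\psi^r(s)=x_1^{p^r}+\dots+x_n^{p^r}\equiv\pm p^re_{p^r}\pmod{I^2}.
\]
As $I/I^2$ is torsion-free, we may cancel $p^r$. Since $\delta^r(s)$ is homogeneous of degree $p^r$, it equals $\pm e_{p^r}$ plus a polynomial in the $e_i$ with $i<p^r$. Replacing each $e_{p^r}$ by $\delta^r(s)$ therefore gives another system of polynomial generators of $\Lambda$. So $\chi_n$ takes the monomial basis of $D_n$ injectively into a basis of $\Lambda$.
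\end{proof}

\subsection{The Splitting Principle}\label{sec:split}

\begin{defn}
Let $\Theta\colon D(T)\to\pi_0R\{T\}$ be the ring homomorphism with $\delta^r(t)\mapsto\theta^r(t)$. It preserves weights by Section \ref{sec:theta}, so it determines maps of $R$-modules
\[
\Theta^T_n\colon R\otimes D(T)_n\too R\{T\}_n.
\]
For $T=\{t\}$ we write $\Theta_n$.
\end{defn}

The monoid algebra $R[\NN^n]$ is a commutative $R$-algebra with underlying module $R\otimes\ZZ[x_1,\dots,x_n]$. Let $\iota\colon\ZZ[x_1,\dots,x_n]\to\pi_0R[\NN^n]$ be the resulting ring homomorphism.

\begin{lemma}\label{lem:strict}
We have $\theta\circ\iota=\iota\circ\delta$.
\end{lemma}
\begin{proof}
Both $\theta$ and $\delta$ satisfy \eqref{eq:add}, so the difference $\theta\iota-\iota\delta$ is additive. It is thus enough to consider a monomial $m$, for which $\delta(m)=0$. The map $\NN^n\to\Map(\one,R[\NN^n])$ is a map of $\mathbb E_\infty$-monoids, so the $BC_p$-indexed family $\iota(m)^p$ factors through the discrete space $\NN^n$. This family is therefore constant, and \eqref{eq:theta} gives $\theta(\iota(m))=0$.
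\end{proof}

\begin{theorem}\label{thm:split}
Let $\sigma_n\colon R\{t\}\to R[\NN^n]$ be the map of commutative $R$-algebras with $t\mapsto\iota(s)$. Then the composite
\[
R\otimes D_n\xrightarrow{\ \Theta_n\ }R\{t\}_n\xrightarrow{\ \sigma_n\ }R[\NN^n]
\]
is split injective. In particular, so is $\Theta_n$.
\end{theorem}
\begin{proof}
By naturality of $\theta$ and Lemma \ref{lem:strict}, $\sigma_n$ sends $\theta^r(t)$ to $\iota(\delta^r(s))$. So the composite is $R\otimes\chi_n$, and Lemma \ref{lem:newton} applies.
\end{proof}

\subsection{The Product Formula}\label{sec:mult}

We first settle the weights up to $p$ by counting ranks.

\begin{proposition}\label{prop:low}
The map $\Theta_n$ is an isomorphism for $n<p$. If \eqref{eq:rank} holds, then $\Theta_p$ is an isomorphism as well.
\end{proposition}
\begin{proof}
The rank $d$ of $D_n$ is $1$ for $n<p$ and $2$ for $n=p$. For $n<p$, apply Lemma \ref{lem:transfer} to the trivial subgroup of $\Sigma_n$. For $n=p$, apply it to $C_p\rtimes\FF_p^\times\subset\Sigma_p$, which has index $(p-2)!$, and use \eqref{eq:rank}. In both cases we obtain a split injection $i\colon R[B\Sigma_n]\to R^{\oplus d}$.

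By Theorem \ref{thm:split}, the composite $i\circ\Theta_n$ is a left invertible $d\times d$ matrix over the commutative ring $\pi_0R$. It is therefore invertible. Hence $i$ is also split surjective, so $i$ and $\Theta_n$ are isomorphisms.
\end{proof}

\begin{theorem}\label{thm:mult}
Suppose that $\Theta_p$ is an isomorphism, as it is under the hypotheses of Theorem \ref{thmA}. Then \eqref{eq:mult} holds in $\pi_0A$ for every commutative $R$-algebra $A$.
\end{theorem}
\begin{proof}
By naturality, we may take $x$ and $y$ to be the generators of $A=R\{x\}\otimes R\{y\}$. Both sides of \eqref{eq:mult} then lie in the summand $R\{x\}_p\otimes R\{y\}_p$. By Theorem \ref{thm:split} and the assumption, the algebra map
\[
\sigma_p\otimes\sigma_p\colon R\{x\}\otimes R\{y\}\too R[\NN^{2p}]
\]
is split injective on this summand. So it suffices to check \eqref{eq:mult} on the images of $x$ and $y$. These lie in the image of $\iota$, where \eqref{eq:mult} holds by Lemma \ref{lem:strict}.
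\end{proof}

\subsection{Classifying Power Operations}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that $\Theta_p$ is an isomorphism, as it is under the hypotheses of Theorem \ref{thmB}. Then $\Theta_n^T$ is an isomorphism for every $n\ge0$ and every finite set $T$.
\end{theorem}
\begin{proof}
Both $D(T)$ and $R\{T\}$ are tensor products of their one-variable versions, so
\[
\Theta^T_n=\bigoplus_{\sum_tn_t=n}\ \bigotimes_{t\in T}\Theta_{n_t}.
\]
Thus $\Theta_n^T$ is split injective for all $n$ (Theorem \ref{thm:split}), and it is an isomorphism for $n\le p$ (Proposition \ref{prop:low} and the assumption). We prove that it is split surjective by induction on $n$, for all $T$ at once.

Let $n>p$, and write $n=pk+j$ with $0\le j<p$. Put $X=R^{\oplus T}$, and let $U$ be the monomial basis of $D(T)_p$. The map $\Theta_p^T$ identifies $R^{\oplus U}$ with $\Sym^pX$, and it extends to an algebra map $\varphi\colon R\{U\}\to R\{T\}$. Consider the composite
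\[
g\colon (R\otimes D(U)_k)\otimes X^{\otimes j}\xrightarrow{\ \Theta_k^U\otimes 1\ }\Sym^k(\Sym^pX)\otimes X^{\otimes j}\too\Sym^nX,
\]
whose second map applies $\varphi$ and then multiplies. The first map is an isomorphism by induction. The second is the canonical map
\[
(X^{\otimes n})_{hH}\too(X^{\otimes n})_{h\Sigma_n},\qquad H=\Sigma_p\wr\Sigma_k=\Sigma_p^k\rtimes\Sigma_k.
\]
Both $n!$ and $|H|=(p!)^kk!$ have $p$-adic valuation $k+v_p(k!)$. So $g$ is split surjective by Lemma \ref{lem:transfer}.

It remains to factor $g$ through $\Theta^T_n$. The subring $B=\Theta(D(T))$ of $\pi_0R\{T\}$ is generated by the classes $\theta^r(t)$, so it is closed under $\theta$ by \eqref{eq:add} and Theorem \ref{thm:mult}. It contains $\varphi(u)$ for $u\in U$, and hence also $\varphi(\theta^r(u))=\theta^r(\varphi(u))$. The source of $g$ is a free module, and $g$ sends each basis element to a product of such classes and elements of $T$. This product lies in $B$ and has weight $n$, so it lies in $\Theta(D(T)_n)$. Therefore $g$ factors through $\Theta_n^T$, which is then split surjective.
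\end{proof}

Each $D(T)_n$ has finite rank, so taking homotopy groups and summing over $n$ gives a ring isomorphism
\[
\pi_*R\otimes_\ZZ D(T)\xrightarrow{\ \sim\ }\bigoplus_{n\ge0}\pi_*R\{T\}_n.
\]
By Theorem \ref{thm:mult}, it is the $\pi_*R$-linear extension of the canonical map out of the free $\delta$-ring on $T$. This completes the proof of Theorem \ref{thmB}.

\subsubsection{Virtual Orientability}

Finally, we check directly that the argument also works under the hypothesis used in \cite[Section 4.3]{myers}. An algebra $R$ is \emph{virtually orientable of height $1$} if there is a commutative $R$-algebra $S$ such that $S\otimes_R(-)$ is conservative and $S$ admits an invertible height $1$ Fourier transform for $\FF_p$-modules (\cite{fourier}).

We need only the value of this natural transformation on $\Sigma\FF_p$, which is an isomorphism of $S$-modules
\begin{equation}\label{eq:fourier}
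S[BC_p]\simeq\prod_{\FF_p}S.
\end{equation}
By naturality, $\FF_p^\times$ acts on the right side by scaling the index set, and the augmentation corresponds to the projection onto the factor indexed by $0$.

\begin{proposition}\label{prop:virtual}
Let $R$ be any commutative algebra in $\cC$ that is virtually orientable of height $1$. Then $R$ is $p$-complete and $\Theta_p$ is an isomorphism. Consequently, the conclusions of Theorems \ref{thmA} and \ref{thmB} hold for $R$.
\end{proposition}
\begin{proof}
Suppose that $p$ acts invertibly on $Z\in\cC$. Then the augmentation $Z\otimes S[BC_p]\to Z\otimes S$ is an isomorphism, so $Z\otimes S=0$ by \eqref{eq:fourier}, and $Z\otimes R=0$ by conservativity. Hence $\Map(Z,M)\simeq\Map_R(Z\otimes R,M)$ is contractible for every $R$-module $M$. In particular, $R$ and $S$ are $p$-complete.

The action of $\FF_p^\times$ on $\FF_p$ has two orbits, with stabilizers of order prime to $p$. So \eqref{eq:fourier} shows that $S$ satisfies \eqref{eq:rank}. Proposition \ref{prop:low}, applied to $S$, says that $S\otimes_R\Theta_p$ is an isomorphism. By conservativity, so is $\Theta_p$.
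\end{proof}

\begin{thebibliography}{BMMS86}

\bibitem[Ati66]{atiyah}
M.~F. Atiyah.
Power operations in $K$-theory.
\emph{Quart. J. Math. Oxford (2)} 17 (1966), 165--193.

\bibitem[BCSY24]{fourier}
T.~Barthel, S.~Carmeli, T.~M. Schlank, and L.~Yanovski.
The chromatic Fourier transform.
\emph{Forum Math. Pi} 12 (2024), e8.

\bibitem[BF15]{BF}
T.~Barthel and M.~Frankland.
Completed power operations for Morava $E$-theory.
\emph{Algebr. Geom. Topol.} 15 (2015). arXiv:1311.7123.

\bibitem[BMMS86]{hoo}
R.~R. Bruner, J.~P. May, J.~E. McClure, and M.~Steinberger.
\emph{$H_\infty$ Ring Spectra and Their Applications}.
Lecture Notes in Math. 1176, Springer, 1986.

\bibitem[Bor13]{borger}
J.~Borger.
Witt vectors, semirings, and total positivity.
arXiv:1310.3013, 2013.

\bibitem[Bou96]{bousfield}
A.~K. Bousfield.
On $\lambda$-rings and the $K$-theory of infinite loop spaces.
\emph{$K$-Theory} 10 (1996), 1--30.

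\bibitem[BS22]{BS}
B.~Bhatt and P.~Scholze.
Prisms and prismatic cohomology.
\emph{Ann. of Math. (2)} 196 (2022), 1135--1275.

\bibitem[CSY21]{ambiheight}
S.~Carmeli, T.~M. Schlank, and L.~Yanovski.
Ambidexterity and height.
\emph{Adv. Math.} 385 (2021), 107763.

\bibitem[CSY22]{teleambi}
S.~Carmeli, T.~M. Schlank, and L.~Yanovski.
Ambidexterity in chromatic homotopy theory.
\emph{Invent. Math.} 228 (2022), 1145--1254.

\bibitem[CSY24]{cyclo}
S.~Carmeli, T.~M. Schlank, and L.~Yanovski.
Chromatic cyclotomic extensions.
\emph{Geom. Topol.} 28 (2024). arXiv:2103.02471.

\bibitem[CY23]{gwitt}
S.~Carmeli and A.~Yuan.
Higher semiadditive Grothendieck--Witt theory.
\emph{Comm. Amer. Math. Soc.} 3 (2023).

\bibitem[HL13]{HL}
M.~J. Hopkins and J.~Lurie.
Ambidexterity in $K(n)$-local stable homotopy theory.
Preprint, 2013.

\bibitem[Hop14]{hopkins}
M.~J. Hopkins.
$K(1)$-local $E_\infty$-ring spectra.
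In \emph{Topological Modular Forms}, Math. Surveys Monogr. 201, Amer. Math. Soc., 2014.

\bibitem[Lot26]{lotenberg}
Y.~Lotenberg.
Power operations in Morava $E$-theory of flat ring spectra.
arXiv:2603.12980, 2026.

\bibitem[Mye26]{myers}
B.~Myers.
Semiadditive power operations in chromatic height $1$.
arXiv:2610.34992, 2026.

\bibitem[Yua22]{yuan}
A.~Yuan.
The sphere of semiadditive height $1$.
arXiv:2208.12844, 2022.

\end{thebibliography}
\end{document}
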